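\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\vphi}{\varphi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\rk}[2]{|#1\rangle\langle #2|}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{innercthm}{Theorem}
\newenvironment{cthm}[1]{\renewcommand\theinnercthm{#1}\innercthm}{\endinnercthm}
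\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{On fullness under finite free Fisher information for non-tracial states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a von Neumann algebra with a faithful normal state $\vphi$, generated by a self-adjoint subspace $V$ that is invariant under the modular group and has dimension at least two modulo scalars. We show that if $V$ admits a single non-zero conjugate variable, then $M$ is a full factor, and we compute its type and its $\tau$ invariant. The state need not be almost periodic and $V$ need not be finite dimensional. In particular, the factors that Nelson obtained from eigenoperators with finite free Fisher information are full in the type $\III_1$ case too. We also show that, for fullness, it suffices that one member of a generating set with finite free Fisher information be an eigenoperator.
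\end{abstract}

\maketitle

\section*{Introduction}

Voiculescu's conjugate variables \cite{Voi98} are the free analogues of score functions, and their existence is a regularity condition on a non-commutative distribution. It is natural to ask what this condition says about the von Neumann algebra that the variables generate. For a trace, Dabrowski \cite{Dab10} proved that two or more self-adjoint variables with finite free Fisher information generate a factor without property $\Gamma$. Shlyakhtenko \cite{Shl03} defined free Fisher information for an arbitrary faithful normal state $\vphi$, in a way that is covariant under the modular group $\sigma^\vphi$.

Nelson \cite{Nel17} considered an algebra $M$ generated by a finite set $G=G^*$, $|G|\geq2$, with finite free Fisher information, every element of which is an \emph{eigenoperator}: $\sigma^\vphi_t(y)=\lambda_y^{it}y$. He showed that the centralizer $M^\vphi$ is an irreducible $\II_1$ subfactor without property $\Gamma$, determined the type of $M$, and proved that $M$ is full when it has type $\III_\lambda$ with $0<\lambda<1$. The last step uses that $1$ is isolated in the spectrum of the modular operator, so it does not reach type $\III_1$.

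These results were used to prove factoriality of the $q$-Araki--Woods algebras \cite{KSW23} and of their mixed and twisted versions \cite{Kum23,Yan23}. Fullness of $q$-Araki--Woods factors of type $\III_1$ was then obtained by means particular to those algebras: the Akemann--Ostrand property in \cite{KSW23}, and Fock space estimates in \cite{KW24}. Assuming in addition that the conjugate variables are Lipschitz, Kumar, Lu, and Wang \cite{KLW26} recently proved a spectral gap inequality on $L^2(M^\vphi)$. Derivations on type $\III$ algebras have also been developed by Kumar and Wirth \cite{KWi26}, with applications to solidity and fullness. We know of no proof of fullness in type $\III_1$ from Nelson's hypotheses alone.

We prove this under much weaker hypotheses. Let $V\subset M$ be a self-adjoint linear subspace that generates $M$, and let $\Omega\in L^2(M,\vphi)$ be the cyclic vector. Call $\xi\in L^2(M,\vphi)$ a \emph{conjugate vector for $V$} if
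\begin{equation}\label{SD}
\ip{\xi}{x_1\cdots x_m\Omega}=\sum_{j=1}^m\ip{\xi}{x_j\Omega}\,\vphi(x_1\cdots x_{j-1})\,\vphi(x_{j+1}\cdots x_m)
\end{equation}
for all $m\geq0$ and $x_1,\ldots,x_m\in V$. The conjugate variables of \cite{Voi98}, \cite{Shl03}, and \cite{Nel17}, including those relative to a subalgebra, are all of this form (\emph{cf.} Example \ref{examples}). Our first theorem asks for just one of them, and for no eigenoperators.

\begin{cthm}{A}
Let $M$ be a von Neumann algebra with separable predual and a faithful normal state $\vphi$. Suppose $M$ is generated by a self-adjoint, globally $\sigma^\vphi$-invariant subspace $V$, with $\dim(V+\C1)\geq3$, that has a non-zero conjugate vector. Then:
\begin{enumerate}
\item[(i)] $M$ is a full factor.
\item[(ii)] $\tau(M)$ is the weakest topology on $\R$ for which $t\mapsto\sigma_t^\vphi\in\Aut(M)$ is continuous.
\item[(iii)] Let $\Lambda<\R_+^\times$ be the closed subgroup generated by the non-zero spectrum of $\Delta_\vphi$. Then $M$ has type $\III_1$ if $\Lambda=\R_+^\times$, type $\III_\lambda$ if $\Lambda=\lambda^\Z$ with $0<\lambda<1$, and type $\II_1$ if $\Lambda=\{1\}$.
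\item[(iv)] If $\vphi$ is almost periodic, then $(M^\vphi)'\cap M=\C$ and $M^\vphi$ is a $\II_1$ factor without property $\Gamma$.
\end{enumerate}
\end{cthm}

The condition on the dimension is necessary, since $M$ is abelian when it fails. Taking $V=\spn G$ recovers both main theorems of \cite{Nel17} and adds fullness in type $\III_1$. The theorem also covers every non-abelian algebra generated by modular orbits with finite free Fisher information in Shlyakhtenko's sense. For free products, the counterparts of (i) and (ii) are due to Ueda \cite{Ued11a,Ued11b}.

The second theorem drops the invariance of $V$. It keeps Nelson's notion of free Fisher information, and needs only one generator to be an eigenoperator.

\begin{cthm}{B}
Let $M$ be a von Neumann algebra with a faithful normal state $\vphi$, generated by a finite set $G=G^*$, $|G|\geq2$, with finite free Fisher information. If $\spn(G\cup\{1\})$ contains a non-scalar eigenoperator, then $M$ is a full factor and is not of type $\mathrm{I}$. If its eigenvalue is not $1$, then (ii), (iii), and the conclusion of (iv) in Theorem A hold as well.
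\end{cthm}

We have not been able to decide whether $M$ is a full factor when $\spn(G\cup\{1\})$ contains no non-scalar eigenoperator (\emph{cf.} Remark \ref{open}).

The proofs use the operator $T=(1\otimes\vphi)\circ\delta$, where $\delta$ is the free difference quotient. This is an unbounded version of Voiculescu's dual system \cite{Voi98}, studied by Shlyakhtenko in \cite{Shl05}. That $TT^*$ formally commutes with $M$ is the identity behind Dabrowski's estimate \cite[Lemma 12]{Dab10}; see also \cite{Nel17,AJW26,KLW26}. We use identities of this kind to obtain estimates that are uniform over the whole unitary group of $M$, rather than that of $M^\vphi$. The idea of testing commutation against $y^*y$ and $yy^*$ is taken from \cite{Nel17}, which builds on \cite{CDS14}. Our operators $Y_1$ and $Y_2$ below are modelled on the liberation derivations of \cite{Voi99}.

The paper is organized as follows. Section \ref{prelim} fixes notation and reduces fullness and the computation of invariants to a statement about sequences of unitaries. Section \ref{calculus} treats conjugate vectors and their dual operators. In Section \ref{diffuse} we prove a uniform estimate for operators that commute with a diffuse element of the centralizer. Section \ref{eigen} applies it to eigenoperators, and Section \ref{mixing} handles continuous modular spectrum by averaging. The two theorems and their corollaries are proved in Section \ref{main}.

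\section{Preliminaries}\label{prelim}

Throughout, $M$ has separable predual and $\vphi$ is a faithful normal state on $M$.

\subsection{Modular theory}

We refer to \cite{Tak03} for the facts recalled here. Write $\HH=L^2(M,\vphi)$, with inner product linear on the right, and let $P$ be the projection onto $\C\Omega$. We regard $M$ as a subspace of $\HH$. For an operator $W$ and $a\in M$, the notation $W(a)$ always means the vector $Wa\Omega$. We write $\rk{\alpha}{\gamma}$ for the operator $\zeta\mapsto\ip{\gamma}{\zeta}\alpha$.

Let $\sigma=\sigma^\vphi$ and $\Delta=\Delta_\vphi$, let $J$ be the modular conjugation, and put $F=J\Delta^{-1/2}$. Thus $\xi\in\dom F$ and $F\xi=\xi'$ exactly when $\ip{\xi'}{a}=\ip{a^*}{\xi}$ for all $a\in M$. The operator $F$ is an anti-linear involution of its domain. It commutes with $\Delta^{it}$ and inverts the eigenvalues of $\Delta$.

If $c\in M$ is entire for $\sigma$, then $\rho(c)\colon a\mapsto ac$ extends to a bounded operator in $M'$, and $\rho(c)^*=\rho(\sigma_{-i}(c^*))$. In particular $\rho$ is $*$-preserving on $M^\vphi$. If $y$ is an eigenoperator with eigenvalue $\lambda$, then $y^*$ is one with eigenvalue $\lambda^{-1}$, the elements $y^*y$ and $yy^*$ lie in $M^\vphi$, and $\vphi(ya)=\lambda\vphi(ay)$ for $a\in M$. Hence
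\begin{equation}\label{KMS}
\rho(y)^*=\lambda^{-1}\rho(y^*),\qquad \lambda P\rho(y)=Py,\qquad \rho(y)P=yP.
\end{equation}

For $a\in M$ and $\lambda>0$, the averages $\frac1{2N}\int_{-N}^N\lambda^{-it}\sigma_t(a)\,dt$ converge strongly to an element $\EE_\lambda(a)$. It satisfies $\sigma_t(\EE_\lambda(a))=\lambda^{it}\EE_\lambda(a)$ and $\EE_\lambda(a)\Omega=1_{\{\lambda\}}(\Delta)a\Omega$. A vector $\zeta$ is \emph{weakly mixing} if it is orthogonal to every eigenvector of $\Delta$. By Wiener's theorem, the Ces\`aro means of $t\mapsto|\ip{\eta}{\Delta^{it}\zeta}|$ then tend to zero for all $\eta\in\HH$.

A sequence $(a_n)$ in $M$ is \emph{null} if it is bounded and $\|a_n\|_\vphi\to0$; equivalently, if it is bounded and tends to zero strongly. If $(a_n)$ is null, $(b_n)$ is bounded, and $c\in M$, then $(b_na_nc)$ is null.

\subsection{Full factors and Connes's invariants}

Give $\Aut(M)$ the topology of pointwise norm convergence on $M_*$. A factor $M$ is \emph{full} if its inner automorphisms form a closed subgroup. In that case $\Out(M)$ is a Polish group, and $\tau(M)$ is defined as the weakest topology on $\R$ making $t\mapsto[\sigma_t]\in\Out(M)$ continuous \cite{Con74}. We will verify the following condition:
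\begin{equation}\tag{R}\label{R}
\text{if $u_n\in M$ are unitaries, $t_n\in\R$, and $\sigma_{t_n}\circ\Ad u_n\to\id$, then $|\vphi(u_n)|\to1$.}
\end{equation}

\begin{lem}\label{reduction}
If \eqref{R} holds whenever all $t_n=0$, then $M$ is a full factor. If \eqref{R} holds, then (ii) of Theorem A holds, and so does (iii) when $\Lambda\neq\{1\}$.
\end{lem}
\begin{proof}
For a unitary $u$, we have $\|u-\vphi(u)\|_\vphi^2=\|u^*-\vphi(u^*)\|_\vphi^2=1-|\vphi(u)|^2$. Constant sequences therefore show that central unitaries are scalar. General sequences show that $\Ad$ is a homeomorphism of the Polish group $\mathcal U(M)/\mathbb T$ onto its image in $\Aut(M)$. The image is then closed, so $M$ is a full factor.

Assume \eqref{R}. If $[\sigma_{t_n}]\to1$ in $\Out(M)$, there are unitaries with $\sigma_{t_n}\circ\Ad u_n\to\id$. Then $\Ad u_n\to\id$, and so $\sigma_{t_n}\to\id$. This proves (ii).

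It follows that $T(M)=\{t\colon\sigma_t\text{ is inner}\}$ equals $\{t\colon\sigma_t=\id\}$, which is the annihilator of $\Lambda$. If $\Lambda\neq\{1\}$, then $T(M)\neq\R$, so $M$ has type $\III$. A full factor is not of type $\III_0$ \cite[Proposition 3.9]{Con74}. Finally, $T(M)$ is $\frac{2\pi}{\log\lambda}\Z$ in type $\III_\lambda$, $0<\lambda<1$, and is $\{0\}$ in type $\III_1$ \cite{Con73}. This gives (iii).
\end{proof}

\begin{lem}\label{sequences}
Suppose $\sigma_{t_n}\circ\Ad u_n\to\id$. Then $(\sigma_t(u_n)-u_n)$ and $(\sigma_{-t_n}(a)u_n-u_na)$ are null for all $t\in\R$ and $a\in M$. In particular, $([u_n,a])$ is null for $a\in M^\vphi$.
\end{lem}
\begin{proof}
Since $\vphi$ is $\sigma$-invariant, $\|\vphi\circ\Ad u_n^*-\vphi\|=\|\vphi\circ\Ad u_n-\vphi\|\to0$. The Powers--St\o rmer inequality \cite[Lemma 2.10]{Haa75} gives
\[
\|(1-\Delta^{1/2})u_n\Omega\|^2=\|u_nJu_nJ\Omega-\Omega\|^2\leq\|\vphi\circ\Ad u_n^*-\vphi\|\to0.
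\]
As $|\lambda^{it}-1|\leq C_t|\lambda^{1/2}-1|$ for $\lambda>0$, the first sequence is null.

Convergence in $\Aut(M)$ implies pointwise strong convergence, and $\sigma$ preserves $\|\cdot\|_\vphi$. So $d_n=u_nau_n^*-\sigma_{-t_n}(a)$ is null. Then $\|d_nu_n\|_\vphi^2=(\vphi\circ\Ad u_n^*)(d_n^*d_n)\to0$.
\end{proof}

\section{Conjugate Vectors and Dual Operators}\label{calculus}

From now on $V\subset M$ is a self-adjoint subspace that generates $M$, and $\PP$ is the unital algebra generated by $V$. Invariance of $V$ is assumed only where stated.

\subsection{Conjugate vectors}

Let $\CC(V)$ be the set of vectors satisfying \eqref{SD}, and put $\CC_0(V)=\CC(V)\cap\dom F$. For $\xi\in\CC(V)$ and $x\in V$ write $\ell_\xi(x)=\ip{\xi}{x}$. Since $\PP$ is dense in $\HH$, the functional $\ell_\xi$ determines $\xi$.

\begin{lem}\label{basic}
The set $\CC(V)$ is a closed subspace of $\HH$, and it does not change when $V$ is replaced by the weak$^*$ closure of $V+\C1$. If $\xi\in\CC_0(V)$, then $F\xi\in\CC_0(V)$ and $\ell_{F\xi}(x)=\overline{\ell_\xi(x^*)}$. If $V$ is $\sigma$-invariant, then $\CC(V)$ is invariant under every $\Delta^{it}$.
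\end{lem}
\begin{proof}
Both sides of \eqref{SD} are continuous and anti-linear in $\xi$, and weak$^*$ continuous and linear in each $x_j$. The case $m=0$ says that $\ip{\xi}{\Omega}=0$, so inserting the letter $1$ changes neither side. For the remaining claims, apply \eqref{SD} to $x_m^*,\ldots,x_1^*$ and to $\sigma_{-t}(x_1),\ldots,\sigma_{-t}(x_m)$.
\end{proof}

\begin{ex}\label{examples}
(a) Let $G=G^*$ be a finite generating set. For $y\in G$, let $\delta_y$ be the free difference quotient, so that $\delta_y(y')=\delta_{y=y'}1\otimes1$ for $y'\in G$. In \cite[Section 3.1]{Nel17}, $G$ has \emph{finite free Fisher information} if there are vectors $\xi_y$ with $\ip{\xi_y}{p}=(\vphi\otimes\vphi)(\delta_y(p))$ for all polynomials $p$ in $G$. These are conjugate vectors for $V=\spn(G\cup\{1\})$.

We have $\ip{\xi_{y^*}}{a}=\ip{a^*}{\xi_y}$ for $a\in\PP$, and hence for $a\in M$. So $\xi_y\in\CC_0(V)$. It follows that $G\cup\{1\}$ is linearly independent, and that every functional on $V$ vanishing at $1$ equals $\ell_\xi$ for some $\xi\in\CC_0(V)$.

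(b) Let $B$ be a $\sigma$-invariant unital $*$-subalgebra and let $X=X^*\neq0$. Suppose $B$ and $\{\sigma_t(X)\}_{t\in\R}$ generate $M$. The conjugate variable $\xi=J_\vphi(X\colon B)$ of \cite[Section 2.2]{Shl03} is the conjugate vector for $V=B+\spn\{\sigma_t(X)\colon t\in\R\}$ with $\ell_\xi|_B=0$ and $\ell_\xi(\sigma_t(X))=\vphi(X\sigma_t(X))$. Its existence is the meaning of $\Phi_\vphi^*(X\colon B)<\infty$ in that paper. It is non-zero because $\ell_\xi(X)=\vphi(X^2)$.
\end{ex}

\subsection{Dual operators}

\begin{defi}
A linear map $W\colon M\to\HH$ is a \emph{regular operator} if there is a linear map $W^\dagger\colon M\to\HH$ with $\ip{W^\dagger(a)}{b}=\ip{a}{W(b)}$ for all $a,b\in M$, and both $W$ and $W^\dagger$ send null sequences to sequences that tend to zero in norm.
\end{defi}

For such $W$, the number $\|W\|_\infty:=\sup_{\|a\|\leq1}\|W(a)\|$ is finite. The regular operators form a vector space that contains the bounded operators on $\HH$. This space is stable under $\dagger$, under conjugation by $\Delta^{it}$, and under multiplication on either side by elements of $M$ and by $\rho(c)$ for entire $c$. Identities between regular operators are understood on $M\subset\HH$. By Kaplansky's density theorem, if $W$ commutes with a self-adjoint subset of $M$, then $W$ and $W^\dagger$ commute with the von Neumann algebra it generates.

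\begin{prop}\label{dual}
For $\xi\in\CC_0(V)$ there is a unique regular operator $T_\xi$ such that
\[
T_\xi\Omega=0\qquad\text{and}\qquad[T_\xi,x]=\ell_\xi(x)P\quad\text{for all }x\in V.
\]
It satisfies
\begin{equation}\label{adjoint}
T_\xi^\dagger(a)+T_{F\xi}(a)=a\xi,\qquad a\in M.
\end{equation}
If $V$ is $\sigma$-invariant, then $\Delta^{it}T_\xi\Delta^{-it}=T_{\Delta^{it}\xi}$.
\end{prop}
\begin{proof}
The two relations determine $T_\xi$ on $\PP$, and hence on $M$. This gives uniqueness, and the last assertion follows from it.

On formal words in $V$, set
\begin{equation}\label{formula}
T_\xi(x_1\cdots x_m)=\sum_{j=1}^m\ell_\xi(x_j)\,\vphi(x_{j+1}\cdots x_m)\,x_1\cdots x_{j-1}\Omega.
\end{equation}
Let $a$ and $b$ be words. Apply \eqref{SD} to $a^*b$ and separate the letters of $b$ from those of $a^*$. This gives
\[
\ip{a\xi}{b}=\ip{a}{T_\xi(b)}+\ip{T_{F\xi}(a)}{b}.
\]
So if a linear combination of words represents $0\in M$, then its image under $T_\xi$ is orthogonal to $\PP$. Thus $T_\xi$ is well defined on $\PP$, and it satisfies the two relations there. The map $D(a):=a\xi-T_{F\xi}(a)$ satisfies $\ip{D(a)}{b}=\ip{a}{T_\xi(b)}$ for $a,b\in\PP$.

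The range of $D$ is orthogonal to $\Omega$, and $[D,x]=-\ell_{F\xi}(x)P$ for $x\in V$. Hence $\ip{D(xa)}{D(b)}=\ip{D(a)}{D(x^*b)}$. By induction,
\[
\ip{D(a)}{D(b)}=\psi(a^*b),\qquad\text{where }\psi(c):=\ip{\xi}{D(c)}.
\]

We claim that $\psi$ extends to a normal functional on $M$. Let $c=a^*a$ with $a\in\PP$. Repeated use of the Cauchy--Schwarz inequality gives
\[
\psi(c)\leq\psi(1)^{1-1/N}\psi(c^N)^{1/N}\qquad\text{for }N=2^k.
\]
The commutator $[D,c]$ is the restriction of a finite rank operator, so the Leibniz rule gives $\psi(c^N)=O(N\|c\|^N)$. Letting $k\to\infty$, we obtain $\|D(a)\|\leq\|a\|\|\xi\|$. For $a,b\in\PP$ we then have
\[
|\psi(a)-\ip{T_\xi(b)}{a}|=|\ip{\xi-b}{D(a)}|\leq\|\xi-b\|_\vphi\,\|\xi\|\,\|a\|.
\]
So on the unit ball of $\PP$, the functional $\psi$ is a uniform limit of normal functionals. The claim follows from Kaplansky's density theorem.

Since $\|D(a)\|^2=\psi(a^*a)$, the map $D$ extends to $M$ and is continuous along bounded strongly convergent sequences. The same is true with $F\xi$ in place of $\xi$. Hence $T_\xi$ and $T_{F\xi}$ extend in the same way, and all the identities above pass to $M$.
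\end{proof}

Call a sesquilinear form $\beta$ on $M$ \emph{balanced} if $\beta(a,cb)=\beta(c^*a,b)$ for all $a,b,c\in M$. The point of this notion is that
\[
\beta(ua,ub)=\beta(a,b)\qquad\text{for every unitary }u\in M.
\]
The forms we meet are built from regular operators, so it is enough to check the definition for $c$ in a spanning subset of $V$.

\begin{lem}\label{balanced}
Let $W_1,W_2$ be regular operators, and let $L\subset M$ be a subspace on which both vanish. Suppose that each $[W_i,x]$, $x\in V$, has the form $\rk{\alpha}{\gamma}$ with $\gamma\in L$. Then $(a,b)\mapsto\ip{W_1^\dagger(a)}{W_2^\dagger(b)}$ is balanced.
\end{lem}
\begin{proof}
For $x\in V$ we have $W_i^\dagger(xa)-xW_i^\dagger(a)\in L$, and $L$ is orthogonal to the ranges of $W_1^\dagger$ and $W_2^\dagger$. Therefore
\[
\ip{W_1^\dagger(a)}{W_2^\dagger(xb)}=\ip{x^*W_1^\dagger(a)}{W_2^\dagger(b)}=\ip{W_1^\dagger(x^*a)}{W_2^\dagger(b)}.\qedhere
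\]
\end{proof}

\begin{lem}\label{finish}
Let $\xi=F\xi\in\CC_0(V)$. Let $X\in V$ be self-adjoint, and let $(X_n)$ be a bounded sequence of self-adjoint elements of $V$. Suppose $u_n\in M$ are unitaries such that $(X_nu_n-u_nX)$ is null and $\ip{u_n}{T_\xi^\dagger(u_nX)}\to0$. Then $\ell_\xi(X_n)|\vphi(u_n)|^2\to\ell_\xi(X)$.
\end{lem}
\begin{proof}
Write $T=T_\xi$. The functional $\ell_\xi$ is real on self-adjoint elements, and $[T^\dagger,X_n]=-\ell_\xi(X_n)P$. By \eqref{adjoint},
\[
\ip{X_nu_n}{u_n\xi}=\ip{u_n}{X_nT^\dagger(u_n)}+\ip{X_nu_n}{T(u_n)}=\ell_\xi(X_n)|\vphi(u_n)|^2+2\operatorname{Re}\ip{u_n}{T^\dagger(X_nu_n)}.
\]
Replacing $X_nu_n$ by $u_nX$ changes the first and last terms by $o(1)$. The first becomes $\ell_\xi(X)$, and the last tends to zero.
\end{proof}

\section{Diffuse Elements in the Centralizer}\label{diffuse}

In this section $h=h^*\in M^\vphi$ is \emph{diffuse}, meaning that it has no eigenvalues. A finite partition of $\R$ into intervals $I_i$ gives projections $p_i=1_{I_i}(h)$. Its \emph{mesh} is $\max_i\vphi(p_i)$, and there are partitions of arbitrarily small mesh.

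\begin{defi}\label{adapted}
A regular operator $W$ is \emph{adapted to $h$} if the following conditions hold.
\begin{enumerate}
\item[(a)] $W\Omega=0$ and $[W,h]=0$.
\item[(b)] For each $x\in V$, $[W,x]$ is the restriction of a bounded finite rank operator.
\item[(c)] There is a regular operator $Y$ such that, for every projection $p\in W^*(h)$, the form
\[
\beta_p(a,b)=\ip{W^\dagger(a)}{\rho(p)W^\dagger(b)}+\vphi(p)\ip{a}{Y(b)}
\]
is balanced.
\end{enumerate}
\end{defi}

\begin{lem}\label{uniform}
Let $W$ be adapted to $h$ and let $a\in\PP$. Put either $a_i=p_ia$ for all $i$, or $a_i=ap_i$ for all $i$. Then, as the mesh tends to zero,
\[
\sup_{u\in\mathcal U(M)}\sum_i\|\rho(p_i)W^\dagger(ua_i)\|^2\to0.
\]
\end{lem}
\begin{proof}
Since $\beta_{p_i}(ua_i,ua_i)=\beta_{p_i}(a_i,a_i)$, we have
\[
\sum_i\|\rho(p_i)W^\dagger(ua_i)\|^2\leq\sum_i\|\rho(p_i)W^\dagger(a_i)\|^2+2\|Y\|_\infty\|a\|\max_i\|a_i\|_\vphi.
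\]
The last term tends to zero with the mesh. So it remains to treat $u=1$.

For $\gamma\in\HH$ we have $|\ip{\gamma}{p_i}|^2\leq\|p_i\gamma\|^2\vphi(p_i)$. Hence
\begin{equation}\label{finiterank}
\sum_i\|K(p_i)\|^2\to0\qquad\text{for every bounded finite rank operator }K.
\end{equation}

Suppose $a_i=p_ia$. The operator $e=\sum_ip_i\rho(p_i)$ is a projection. As $W^\dagger$ commutes with $p_i$, the sum to be estimated equals $\|eW^\dagger(a)\|^2$. For $b\in\PP$, we use $W(p_i)=0$ to compute
\[
\ip{eW^\dagger(a)}{b}=\sum_i\ip{a}{W(p_ibp_i)}=\sum_i\ip{p_ia}{[W,b](p_i)}.
\]
This tends to zero by the Cauchy--Schwarz inequality and \eqref{finiterank}. So $eW^\dagger(a)\to0$ weakly, and therefore $\|eW^\dagger(a)\|^2=\ip{eW^\dagger(a)}{W^\dagger(a)}\to0$.

Suppose $a_i=ap_i$. Then
\[
\rho(p_i)W^\dagger(ap_i)=a\rho(p_i)W^\dagger(p_i)+\rho(p_i)[W^\dagger,a](p_i).
\]
The first term is handled by the previous case with $a=1$, and the second by \eqref{finiterank}.
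\end{proof}

\begin{lem}\label{intervals}
Let $k=k^*\in M$, and let $(z_n)$ be a bounded sequence such that $(kz_n-z_nh)$ is null. Then $(1_I(k)z_n-z_n1_I(h))$ is null for every interval $I$.
\end{lem}
\begin{proof}
The sequence $(f(k)z_n-z_nf(h))$ is null for polynomials $f$, and hence for continuous $f$. Since $h$ is diffuse, for each $\epsilon>0$ there are continuous functions $f$ and $g$ with $|1_I-f|\leq g$ and $\|g(h)\|_\vphi<\epsilon$. Then
\[
\limsup_n\|(1_I-f)(k)z_n\|_\vphi\leq\limsup_n\|g(k)z_n\|_\vphi=\limsup_n\|z_ng(h)\|_\vphi\leq\epsilon\sup_n\|z_n\|.
\]
The same bound holds for $\|z_n(1_I-f)(h)\|_\vphi$, and the lemma follows.
\end{proof}

\begin{prop}\label{vanishing}
Let $W$ be adapted to $h$, and let $u_n\in M$ be unitaries such that $([u_n,h])$ is null. Then $\ip{u_n}{W^\dagger(u_na)}\to0$ for every $a\in\PP$.
\end{prop}
\begin{proof}
Fix a partition. By Lemma \ref{intervals},
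\[
\ip{u_n}{W^\dagger(u_na)}=\sum_i\ip{p_iu_n}{W^\dagger(p_iu_na)}=\sum_i\ip{u_np_i}{\rho(p_i)W^\dagger(u_np_ia)}+o(1).
\]
Since $\sum_i\|u_np_i\|_\vphi^2=1$, the last sum has modulus at most $\big(\sum_i\|\rho(p_i)W^\dagger(u_np_ia)\|^2\big)^{1/2}$. Let $n\to\infty$, then let the mesh tend to zero and apply Lemma \ref{uniform}.
\end{proof}

\section{Eigenoperators}\label{eigen}

Nothing in this section requires $V$ to be invariant.

\subsection{An eigenvalue different from one}

Let $y\in V$ be an eigenoperator with eigenvalue $\lambda<1$. Suppose $\xi\in\CC_0(V)$ satisfies $\ell_\xi(y)=1$ and $\ell_\xi(y^*)=0$. Put
\[
T=T_\xi,\qquad T'=T_{F\xi},\qquad h=y^*y,\qquad k=yy^*.
\]
The space $V_0=\ker\ell_\xi\cap\ker\ell_{F\xi}$ is self-adjoint, and $V=\C y\oplus\C y^*\oplus V_0$. Both $T$ and $T'$ commute with $V_0$, and
\[
[T,y]=[T',y^*]=P,\qquad[T,y^*]=[T',y]=0.
\]
In the setting of \cite{Nel17}, the next lemma is a special case of the results of Section 5.2 there. We give a direct proof.

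\begin{lem}
The element $h$ is diffuse.
\end{lem}
\begin{proof}
Let $e\neq0$ be the projection onto an eigenspace of $h$. For $a\in M$ we have $\ip{ea}{[T,h](e)}=0$. Since $[T,h]=y^*P$, this says that $\vphi(e)\ip{ea}{y^*}=0$ for all $a$. Hence $ye=0$.

Let $y=v|y|$ be the polar decomposition. By its uniqueness, $v$ is an eigenoperator with eigenvalue $\lambda$. So $\vphi(vv^*)\leq\lambda<1$, and $e'=1-vv^*$ is a non-zero projection with $y^*e'=0$. Then $0=\ip{e'}{[T,y](e)}=\vphi(e')\vphi(e)$, a contradiction.
\end{proof}

Consider the regular operators
\begin{align*}
Y_1&=\lambda T\rho(y)-\rho(y^*)T'-\lambda,\\
Y_2&=\rho(y)T-\lambda^{-1}T'\rho(y^*)+\lambda^{-1}-1+P.
\end{align*}

\begin{lem}\label{liberation}
Both $Y_1$ and $Y_2$ are adapted to $h$. Moreover, $Y_2-P$ commutes with $k$.
\end{lem}
\begin{proof}
Let $Y$ be either operator. Since $T(y)=T'(y^*)=\Omega$, we have $Y\Omega=0$. Applying \eqref{KMS} to $y$ and to $y^*$ gives
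\[
[Y,y]=Py,\qquad[Y,y^*]=-y^*P.
\]
Hence $[Y,h]=0$ and $[Y,k]=[P,k]$. For $x\in V_0$ we have $[Y_1,x]=0$ and $[Y_2,x]=[P,x]$. It remains to check Definition \ref{adapted}(c), which we do with the auxiliary operator equal to $Y$ itself.

All of these commutators have the form
\[
[Y,g]=K_g:=\epsilon_gPg-\epsilon_{g^*}gP,\qquad g\in\{y,y^*\}\cup V_0,
\]
with $\epsilon_g\in\{0,1\}$. Also $[Y^\dagger,g]=-(K_{g^*})^*=K_g$. So for a projection $p\in W^*(h)$ and $a,b\in M$,
\begin{equation}\label{defect}
\beta_p(a,gb)-\beta_p(g^*a,b)=\ip{a}{Y\rho(p)K_g(b)}-\ip{Y\rho(p)K_{g^*}(a)}{b}+\vphi(p)\ip{a}{K_g(b)}.
\end{equation}
Now $Y(p)=0$, and so $Y(gp)=K_g(p)=\epsilon_g\vphi(gp)\Omega-\epsilon_{g^*}\vphi(p)g$. Using $\epsilon_{g^*}^2=\epsilon_{g^*}$ and $\epsilon_g^2=\epsilon_g$, we find
\begin{align*}
\ip{a}{Y\rho(p)K_g(b)}&=\epsilon_{g^*}\vphi(p)\vphi(a^*g)\vphi(b)-\epsilon_g\epsilon_{g^*}\vphi(gp)\vphi(a^*)\vphi(b),\\
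\ip{Y\rho(p)K_{g^*}(a)}{b}&=\epsilon_g\vphi(p)\vphi(a^*)\vphi(gb)-\epsilon_g\epsilon_{g^*}\vphi(pg)\vphi(a^*)\vphi(b).
\end{align*}
As $\vphi(gp)=\vphi(pg)$, the difference of these two expressions is $-\vphi(p)\ip{a}{K_g(b)}$. Thus \eqref{defect} vanishes.
\end{proof}

\begin{prop}\label{nontracial}
If $u_n\in M$ are unitaries such that $([u_n,y^*y])$ and $([u_n,yy^*])$ are null, then $|\vphi(u_n)|\to1$.
\end{prop}
\begin{proof}
Put $A=\rho(y^*)T'$. From \eqref{KMS} and $\rho(y^*)\rho(y)=\rho(k)$ we obtain
\[
\lambda^2\rho(y)^*(Y_2-P)\rho(y)=\lambda\rho(k)T\rho(y)-A\rho(k)+(1-\lambda)\rho(k).
\]
Substituting $\lambda T\rho(y)=Y_1+A+\lambda$ and rearranging gives
\begin{equation}\label{key}
\rho(k)=[A,\rho(k)]-\rho(k)Y_1+\lambda^2\rho(y)^*(Y_2-P)\rho(y).
\end{equation}
We apply the functional $W\mapsto\ip{u_n}{W(u_n)}$ to \eqref{key}. The left side gives $\vphi(k)$. We treat the three terms on the right in turn.

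Since $([u_n,k])$ is null and $[A,k]=kP$, the first term gives
\[
\ip{u_n}{A(u_nk)}-\ip{u_nk}{A(u_n)}=\ip{u_n}{[A,k](u_n)}+o(1)=\vphi(u_n^*k)\vphi(u_n)+o(1).
\]

The second term gives $-\ip{Y_1^\dagger(u_nk)}{u_n}$. This tends to zero by Proposition \ref{vanishing}.

For the third term, put $z_n=u_ny$. Then $kz_n-z_nh=[k,u_n]y$ is null. Fix a partition, and let $p_i=1_{I_i}(h)$ and $p_i'=1_{I_i}(k)$. The operator $Y_2^\dagger-P$ commutes with each $p_i'$. So by Lemma \ref{intervals},
\begin{align*}
\ip{z_n}{(Y_2^\dagger-P)(z_n)}&=\sum_i\ip{p_i'z_n}{(Y_2^\dagger-P)(p_i'z_n)}\\
&=\sum_i\ip{z_np_i}{\rho(p_i)Y_2^\dagger(u_nyp_i)}-\sum_i|\vphi(z_np_i)|^2+o(1).
\end{align*}
The first sum has modulus at most $\|y\|\big(\sum_i\|\rho(p_i)Y_2^\dagger(u_nyp_i)\|^2\big)^{1/2}$. The second is at most $\|y\|^2\sum_i\vphi(p_i)^2$. Both bounds tend to zero with the mesh, uniformly in $n$; for the first this is Lemma \ref{uniform}. Hence the third term tends to zero.

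We conclude that $\vphi(u_n^*k)\vphi(u_n)\to\vphi(k)>0$. Since $|\vphi(u_n^*k)|=|\vphi(k^{1/2}u_n^*k^{1/2})|\leq\vphi(k)$, this forces $|\vphi(u_n)|\to1$.
\end{proof}

\subsection{Elements of the centralizer}

\begin{prop}\label{tracial}
Let $\xi=F\xi\in\CC_0(V)$, and let $X=X^*\in V\cap M^\vphi$ satisfy $\ell_\xi(X)=1$. Suppose $T_\xi$ commutes with a projection $q\in M^\vphi$ other than $0$ and $1$. Then $M^\vphi$ contains a diffuse element. Moreover, if $u_n\in M$ are unitaries such that $([u_n,X])$ and $([u_n,q])$ are null, then $|\vphi(u_n)|\to1$.
\end{prop}
\begin{proof}
Put $T=T_\xi$, $q'=1-q$, and $h=qXq+q'Xq'$. Then $[T,h]=qPq+q'Pq'$. If $e$ is the projection onto an eigenspace of $h$, then
\[
0=\ip{e}{[T,h](e)}=|\vphi(qe)|^2+|\vphi(q'e)|^2,
\]
and so $\vphi(e)=0$. Thus $h$ is diffuse.

Let $W=\rho(q')T\rho(q)$. It vanishes on $\Omega$, commutes with $q$, and satisfies $[W,x]=\ell_\xi(x)\rk{q'}{q}$ for $x\in V$. Hence it commutes with $h$. For a projection $p\in W^*(h)$, Lemma \ref{balanced} applies to $W_1=W_2=W\rho(p)$ with $L=qW^*(h)$. So $W$ is adapted to $h$, with $Y=0$. By symmetry, so is $W'=\rho(q)T\rho(q')$.

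Equation \eqref{adjoint} gives
\[
\ip{u_n}{(W^\dagger+W')(u_nX)}=\ip{u_nq}{u_nXq'\xi}=\ip{q'Xq}{\xi}=\ip{T(q'Xq)}{\Omega}=\vphi(q)\vphi(q').
\]
Since $([u_n,h])$ is null, Proposition \ref{vanishing} shows that $\ip{u_n}{W^\dagger(u_nX)}\to0$. It also shows that
\[
\ip{u_n}{W'(u_nX)}=\ip{u_n}{[W',X](u_n)}+\ip{W'^\dagger(u_nX)}{u_n}+o(1)=\overline{\vphi(qu_n)}\,\vphi(q'u_n)+o(1).
\]
Put $\alpha_n=\vphi(qu_n)/\vphi(q)$ and $\alpha_n'=\vphi(q'u_n)/\vphi(q')$. These numbers lie in the closed unit disc, and we have shown that $\overline{\alpha_n}\alpha_n'\to1$. Hence $|\alpha_n|\to1$ and $\alpha_n-\alpha_n'\to0$. As $\vphi(u_n)$ is a convex combination of $\alpha_n$ and $\alpha_n'$, the result follows.
\end{proof}

\section{Weakly Mixing Vectors}\label{mixing}

When the modular spectrum is continuous, the centralizer may be trivial. In this case we average over the modular group instead. Throughout this section $V$ is $\sigma$-invariant.

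\begin{lem}\label{average}
Let $W$ be a regular operator and put $W_t=\Delta^{it}W\Delta^{-it}$. Suppose that
\begin{enumerate}
\item[(a)] the form $(a,b)\mapsto\ip{W_s^\dagger(a)}{W_t^\dagger(b)}$ is balanced for all $s,t\in\R$; and
\item[(b)] the Ces\`aro means of $t\mapsto\|W_t(b)\|$ tend to zero for all $b\in\PP$.
\end{enumerate}
If $u_n\in M$ are unitaries such that $(\sigma_t(u_n)-u_n)$ is null for every $t$, then $\ip{u_n}{W^\dagger(u_na)}\to0$ for every $a\in M$.
\end{lem}
\begin{proof}
For $b\in\PP$ we have $\ip{\Delta^{it}W^\dagger(a)}{b}=\ip{\sigma_t(a)}{W_t(b)}$. By (b) and the mean ergodic theorem, the Ces\`aro means of $\Delta^{it}W^\dagger(a)$ tend to zero in norm. So, given $\epsilon>0$, there is a finite convex combination with
\[
\Big\|\sum_jc_j\Delta^{is_j}W^\dagger(a)\Big\|<\epsilon.
\]
For each fixed $s$,
\[
\ip{u_n}{W^\dagger(u_na)}=\ip{\sigma_s(u_n)}{W_s^\dagger(\sigma_s(u_na))}=\ip{u_n}{W_s^\dagger(u_n\sigma_s(a))}+o(1).
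\]
Averaging over the $s_j$ and using (a), we obtain
\[
\limsup_n|\ip{u_n}{W^\dagger(u_na)}|\leq\limsup_n\Big\|\sum_jc_jW_{s_j}^\dagger(u_n\sigma_{s_j}(a))\Big\|=\Big\|\sum_jc_jW_{s_j}^\dagger(\sigma_{s_j}(a))\Big\|<\epsilon.\qedhere
\]
\end{proof}

\begin{prop}\label{wm1}
If there is a non-zero weakly mixing vector $\xi=F\xi\in\CC_0(V)$, then \eqref{R} holds.
\end{prop}
\begin{proof}
Take $W=T_\xi$, so that $W_t=T_{\Delta^{it}\xi}$. Condition (a) of Lemma \ref{average} follows from Lemma \ref{balanced} with $L=\C1$. Condition (b) follows from \eqref{formula} and Wiener's theorem.

Suppose $\sigma_{t_n}\circ\Ad u_n\to\id$. By Lemmas \ref{sequences}, \ref{average}, and \ref{finish},
\[
\ell_\xi(\sigma_{-t_n}(X))\,|\vphi(u_n)|^2\to\ell_\xi(X)\qquad\text{for all }X=X^*\in V.
\]
Choose a self-adjoint $X_0\in V$ with $\ell_\xi(X_0)\neq0$, and let $\kappa=\sup_s|\ell_\xi(\sigma_s(X_0))|$. Then $0<\kappa<\infty$. Taking $X=\sigma_s(X_0)$ gives $\kappa\liminf_n|\vphi(u_n)|^2\geq|\ell_\xi(\sigma_s(X_0))|$. The supremum over $s$ yields $|\vphi(u_n)|\to1$.
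\end{proof}

\begin{prop}\label{wm2}
Let $\xi=F\xi\in\CC_0(V)$ be fixed by $\Delta$, and let $X=X^*\in V\cap M^\vphi$ satisfy $\ell_\xi(X)=1$. Suppose $T_\xi$ commutes with a $\sigma$-invariant von Neumann subalgebra $B\neq\C$ such that $B\cap M^\vphi=\C$. Then $\vphi$ is not almost periodic, and \eqref{R} holds.
\end{prop}
\begin{proof}
Let $b\in B$ be a non-zero eigenoperator. Then $b^*b$ and $bb^*$ are scalars, and they are equal because they have the same norm. So the eigenvalue $\vphi(bb^*)/\vphi(b^*b)$ is $1$, and $b$ is a scalar. Applying the maps $\EE_\lambda$, we see that every $c\in B$ with $\vphi(c)=0$ is weakly mixing. In particular, $\vphi$ is not almost periodic.

Let $c\in B$ be entire with $\vphi(c)=0$. Put $T=T_\xi$ and $W=T\rho(c)$, so that $W_t=T\rho(\sigma_t(c))$. Each $W_t$ vanishes on $B$, and
\[
[W_t,x]=\ell_\xi(x)\rk{\Omega}{\sigma_{t-i}(c^*)},\qquad x\in V.
\]
So Lemma \ref{balanced} with $L=B$ gives condition (a) of Lemma \ref{average}. For $b\in\PP$ we have $W_t(b)=[T,b]\Delta^{it}c\Omega$. As $[T,b]$ has finite rank, Wiener's theorem gives condition (b).

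Suppose $\sigma_{t_n}\circ\Ad u_n\to\id$. Lemma \ref{average} shows that $\ip{u_nc}{T^\dagger(u_na)}\to0$ for all $a\in M$. Put $c_n=\sigma_{-t_n}(c)\in B$. Since $T^\dagger$ commutes with $c_n^*$, Lemma \ref{sequences} gives
\[
\ip{u_nc}{T^\dagger(u_na)}=\ip{u_n}{T^\dagger(c_n^*u_na)}+o(1)=\ip{u_n}{T^\dagger(u_nc^*a)}+o(1).
\]
Thus $\ip{u_n}{T^\dagger(u_nc^*a)}\to0$ for every such $c$ and every $a\in M$.

Entire elements are strongly dense in $B$, so we may choose $c$ with $\vphi(c^*c)=1$. Then $d=c^*c-1\in B$ is also entire with $\vphi(d)=0$, and $X=c^*(cX)-d^*X$. Hence $\ip{u_n}{T^\dagger(u_nX)}\to0$. Lemma \ref{finish} with $X_n=X$ completes the proof.
\end{proof}

\section{Main Results}\label{main}

We now assemble the cases.

\begin{proof}[Proof of Theorem A]
By Lemma \ref{basic}, we may assume that $V$ is weak$^*$ closed and contains $1$. Then $\EE_\lambda(V)\subset V$ for all $\lambda$. The non-zero closed subspace $\CC(V)$ is invariant under $\Delta^{it}$, and hence under the spectral projections of $\Delta$. Note that if $0\neq\xi\in\CC_0(V)$, then $\xi+F\xi$ and $i(\xi-F\xi)$ are fixed by $F$, and at least one of them is non-zero. We verify \eqref{R} in three cases, at least one of which occurs.

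\emph{Case 1: $\CC(V)$ contains no eigenvector of $\Delta$.} Then all of its vectors are weakly mixing. It contains a non-zero vector with spectral support in a compact subset of $(0,\infty)$, and such a vector lies in $\dom F$. Hence Proposition \ref{wm1} applies.

\emph{Case 2: $\CC(V)$ contains an eigenvector $\xi$ with eigenvalue $\lambda\neq1$.} Replacing $\xi$ by $F\xi$ if necessary, assume $\lambda<1$. Choose $x\in V$ with $\ell_\xi(x)=1$, and let $y=\EE_\lambda(x)\in V$. Then $\ell_\xi(y)=1$. Also $\ell_\xi(y^*)=0$, since $y^*$ has eigenvalue $\lambda^{-1}$. Proposition \ref{nontracial} and Lemma \ref{sequences} give \eqref{R}.

\emph{Case 3: $\CC(V)$ contains a non-zero vector $\xi$ fixed by $\Delta$.} We may assume $F\xi=\xi$. Choose $x=x^*\in V$ with $\ell_\xi(x)=1$, and let $X=\EE_1(x)$. Then $X=X^*\in V\cap M^\vphi$ and $\ell_\xi(X)=1$. The subspace $\ker\ell_\xi\subset V$ is self-adjoint and $\sigma$-invariant, and it has dimension at least $2$. So it generates a $\sigma$-invariant von Neumann algebra $B\neq\C$ that commutes with $T_\xi$. If $B\cap M^\vphi\neq\C$, this algebra contains a projection other than $0$ and $1$; then Proposition \ref{tracial} and Lemma \ref{sequences} give \eqref{R}. Otherwise Proposition \ref{wm2} does.

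Lemma \ref{reduction} now gives (i) and (ii), and gives (iii) when $\Lambda\neq\{1\}$.

Suppose $\vphi$ is almost periodic. Then Case 1 and the last alternative of Case 3 cannot occur, so Proposition \ref{nontracial} or Proposition \ref{tracial} applies. Hence $M^\vphi$ contains a diffuse element, and any unitaries $u_n\in M$ that asymptotically commute with $M^\vphi$ satisfy $|\vphi(u_n)|\to1$. Constant sequences give $(M^\vphi)'\cap M=\C$, so $M^\vphi$ is a $\II_1$ factor. Sequences in $M^\vphi$ show that it does not have property $\Gamma$. This proves (iv). Finally, if $\Lambda=\{1\}$, then $M=M^\vphi$ has type $\II_1$ by (iv).
\end{proof}

\begin{proof}[Proof of Theorem B]
The predual of $M$ is separable because $\HH$ is. Let $V=\spn(G\cup\{1\})$. By Example \ref{examples}(a), $\dim V\geq3$, and every functional on $V$ that vanishes at $1$ comes from $\CC_0(V)$. Let $y\in V$ be a non-scalar eigenoperator, with eigenvalue $\lambda$.

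Suppose $\lambda\neq1$. Passing to $y^*$ if necessary, assume $\lambda<1$. The elements $1,y,y^*$ have distinct eigenvalues, so there is $\xi\in\CC_0(V)$ with $\ell_\xi(y)=1$ and $\ell_\xi(y^*)=0$. Proposition \ref{nontracial} applies, and all of the conclusions follow as in the proof of Theorem A.

Suppose $\lambda=1$. The real or the imaginary part of $y$ is a non-scalar element $h=h^*\in V\cap M^\vphi$. Choose $X=X^*\in V$ such that $1,h,X$ are linearly independent. There are $F$-fixed vectors $\eta,\xi\in\CC_0(V)$ with
\[
\ell_\eta(h)=1,\qquad\ell_\xi(h)=0,\qquad\ell_\xi(X)=1.
\]
If $e$ is the projection onto an eigenspace of $h$, then $0=\ip{e}{[T_\eta,h](e)}=\vphi(e)^2$. So $h$ is diffuse. For a projection $p\in W^*(h)$, Lemma \ref{balanced} applies to $W_1=W_2=T_\xi\rho(p)$ with $L=W^*(h)$. Hence $T_\xi$ is adapted to $h$, with $Y=0$.

If $\Ad u_n\to\id$, then $([u_n,h])$ and $([u_n,X])$ are null. Proposition \ref{vanishing} and Lemma \ref{finish} give $|\vphi(u_n)|\to1$. By Lemma \ref{reduction}, $M$ is a full factor. It is not of type $\mathrm I$, because the centralizer of a faithful normal state on a type $\mathrm I$ factor is atomic.
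\end{proof}

We record the consequences in the settings of \cite{Nel17} and \cite{Shl03}. Recall that $\Sd(M)$ is the intersection of the point spectra of the modular operators of all almost periodic weights. For a full factor of type $\III_1$ with an almost periodic state whose centralizer is a factor, $\Sd(M)$ is the point spectrum of the modular operator of that state, and it is a group \cite[Section 4]{Con74}.

\begin{cor}\label{nelson}
Suppose $M$ is generated by a finite set $G=G^*$, $|G|\geq2$, of eigenoperators with finite free Fisher information. Then $M$ is a full factor, and $\tau(M)$ is the weakest topology on $\R$ making the characters $t\mapsto\lambda_y^{it}$, $y\in G$, continuous. If $M$ has type $\III_1$, then $\Sd(M)$ is the group generated by $\{\lambda_y\colon y\in G\}$.
\end{cor}
\begin{proof}
Apply Theorem A to $V=\spn G$. Monomials in $G$ are eigenvectors of $\Delta$ with dense span. So $\vphi$ is almost periodic, and its point spectrum contains each $\lambda_y$ and lies in the group that they generate. For the same reason, $\sigma_{t_n}\to\id$ if and only if $\lambda_y^{it_n}\to1$ for all $y\in G$.
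\end{proof}

By the main theorem of \cite{Yan23}, this applies to the twisted Araki--Woods algebra $\mathcal L_T(H)$ whenever $2\leq\dim H<\infty$ and $T$ is a compatible, braided, crossing symmetric twist with $\|T\|<1$. These factors are therefore full, whatever their type.

\begin{cor}\label{shlyakhtenko}
Suppose $M$ is generated by a $\sigma$-invariant unital $*$-subalgebra $B$ and the modular orbit of some $X=X^*\neq0$, and that $\Phi_\vphi^*(X\colon B)<\infty$ in the sense of \cite{Shl03}. Unless $B=\C$ and $X\in M^\vphi$, all the conclusions of Theorem A hold.
\end{cor}
\begin{proof}
Let $V$ and $\xi$ be as in Example \ref{examples}(b). Suppose $\dim V\leq2$. Since $\ell_\xi|_B=0$ and $\ell_\xi(X)\neq0$, we get $B=\C$ and $V=\C1+\C X$. Then $M$ is abelian, and so $X\in M^\vphi$. In all other cases Theorem A applies.
\end{proof}

There are many examples that are not almost periodic. Let $N$ be any von Neumann algebra with separable predual and a faithful normal state $\psi$. Let $s(x)$, $x\in N_{s.a.}$, be the semicircular generators of the free Araki--Woods algebra \cite{Shl97} built on $N_{s.a.}\subset L^2(N,\psi)$. Let $(\mathcal N,\theta)$ be the free product of these two algebras, so that $\sigma^\theta_t(s(x))=s(\sigma_t^\psi(x))$ \cite[Section 2.1]{Shl03}. For tracial results on the following regularized algebras, see \cite{DI16}.

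\begin{cor}
Let $K\subset N_{s.a.}$ be a $\sigma^\psi$-invariant real subspace of dimension at least $2$, and let $\epsilon>0$. Then $M=W^*(x+\sqrt\epsilon\,s(x)\colon x\in K)$, with the restriction of $\theta$, satisfies all the conclusions of Theorem A.
\end{cor}
\begin{proof}
The algebra $M$ is $\sigma^\theta$-invariant, so its modular group is the restriction of $\sigma^\theta$. The complex span $V$ of its generators is self-adjoint and invariant, and $\dim(V+\C1)\geq3$.

Fix $0\neq x\in K$. The only non-zero free cumulants of $s(x)$ with elements of $V$ are those of order two. So the moment-cumulant formula shows that $s(x)\Omega$ satisfies \eqref{SD} for $V$. Its projection onto $L^2(M,\theta)$ is therefore a conjugate vector for $V$. It is non-zero because $\ip{s(x)}{x+\sqrt\epsilon\,s(x)}=\sqrt\epsilon\,\psi(x^2)$.
\end{proof}

\begin{rem}\label{open}
Suppose $G=G^*$, $|G|\geq2$, has finite free Fisher information in the sense of Example \ref{examples}(a), and that $\spn(G\cup\{1\})$ contains no non-scalar eigenoperator. We do not know whether $M$ is full, or even whether it is a factor. Proposition \ref{dual} still applies, but neither of our two methods does. Section \ref{diffuse} needs $\rho(p)$ to be an orthogonal projection, and Section \ref{mixing} needs $\Delta^{it}T_\xi\Delta^{-it}$ to be a dual operator for the same space $V$.
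\end{rem}

\end{document}
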